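\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Tail Asymptotics for the Extremes\\
of Bivariate Gaussian Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,X_2$ be the coordinates of a centered, locally stationary bivariate
Gaussian random field on $\R^N$. Zhou and Xiao used the double sum method to find
the exact asymptotics of
\[
\P\Big(\sup_{A_1}X_1>u,\ \sup_{A_2}X_2>u\Big),\qquad u\to\infty .
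\]
We obtain both of their theorems from one exact identity and dominated
convergence. The identity is the harmonic mean formula, applied after each
excursion set has been thickened by a small cube, which makes the weights in the
formula bounded. The argument also covers compact sets that are not Jordan
measurable.
\end{abstract}

\section{Introduction}\label{sec:intro}

The tail of the supremum of a non-smooth Gaussian field is usually found by the
double sum method of Pickands \cite{Pickands} and Piterbarg \cite{Piterbarg}. One
cuts the parameter set into small blocks, computes the excursion probability of
each block, and shows that pairs of blocks contribute little. For real-valued
processes and fields there are other routes, through sojourn times
\cite{Berman}, discretization \cite{AlbinChoi} or a change of measure
\cite{NSY,Yakir}.

Joint excursions over two sets were studied for processes on the line in
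\cite{LP,Anshin,HJ}, and for smooth fields in \cite{ChengXiao}. Zhou and Xiao
\cite{ZX} treated non-smooth bivariate fields on $\R^N$ whose cross correlation
is maximal along the diagonal. Later work on other classes of vector-valued
Gaussian processes and fields \cite{DHW,IK,DHM} also relies on double sums, and
we know of no second proof of the theorems in \cite{ZX}.

We work in the setting of \cite{ZX}. Let $X=(X_1,X_2)^T$ be a centered Gaussian
field on $\R^N$ with continuous sample functions, and put
$r_{ij}(s,t)=\E[X_i(s)X_j(t)]$. The assumptions are as follows.
\begin{itemize}
\item[i)] Each $X_i$ has unit variance, and for some $c_i>0$ and
$\alpha_i\in(0,2)$ we have $1-r_{ii}(s,t)=c_i|t-s|^{\alpha_i}(1+o(1))$ as
$|t-s|\to0$, with $s,t$ ranging over any compact set.
\item[ii)] $|r_{ii}(s,t)|<1$ whenever $s\ne t$.
\item[iii)] $r_{12}(s,t)=r(|t-s|)$ for a function $r$ on $[0,\infty)$.
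\item[iv)] $\rho:=r(0)\in(0,1)$ and $|r(a)|<\rho$ for $a>0$. On some interval
$[0,\eta]$ the function $r$ is $C^2$, with $r'(0)=0$ and $\kappa:=-r''(0)>0$.
\end{itemize}
For bounded sets $A_1,A_2\subset\R^N$ the quantity of interest is
\[
P(u):=\P\Big(\sup_{s\in A_1}X_1(s)>u,\ \sup_{t\in A_2}X_2(t)>u\Big).
\]

Our proof starts from a simple fact. If $V$ is a bounded open set, then
$1_V/\mes_N(V)$ integrates to $1$ or to $0$ according as $V$ is nonempty or
empty. For an excursion set $V$ this gives the harmonic mean formula of Aldous
\cite{Aldous}; see \cite{BHS} for continuous parameters. The formula is hard to
use in a limit, because an excursion set can have very small volume. We take for
$V$ the excursion set \emph{thickened by a cube} of the size of a typical
excursion. This set is nonempty exactly when the excursion set is, and its volume
is then at least that of the cube. In this way $P(u)$ becomes an integral to
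which dominated convergence applies directly. We need no blocks, Bonferroni
inequalities or Riemann sums, no separate treatment of the region away from the
diagonal, and no form of Pickands' theorem.

Apart from the thickening, which we have not seen used for this purpose, the
ingredients are known. Rescaling the field and conditioning on its value at a
base point goes back to Pickands, and is done with two base points in
\cite{LP,ZX}. Reciprocal volumes are central to \cite{Berman,BHS}, and the method
of \cite{NSY,Yakir} uses a similar normalization with exponential weights. We
identify the limiting constant by the change of measure argument of Dieker and
Yakir \cite[Section 2]{DY}.

Section \ref{sec:results} states the theorems. Section \ref{sec:main} derives
them from three lemmas, which are proved in Section \ref{sec:lemmas}.

As for notation, $|\cdot|$ is the Euclidean norm, $\mes_n$ is Lebesgue measure on
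$\R^n$ (with $\mes_0\equiv1$), $x^\pm=\max(\pm x,0)$ and $\one=(1,1)^T$. The
letter $C$ stands for a positive constant that may grow from one occurrence to
the next. Unless stated otherwise, it depends only on $A_1$, $A_2$ and the law of
$X$.

\section{Main Results and Discussions}\label{sec:results}

Let $\chi_\alpha$ be the continuous centered Gaussian field on $\R^N$ with
covariance $|h|^\alpha+|h'|^\alpha-|h-h'|^\alpha$, and let
$Z_\alpha(h)=\chi_\alpha(h)-|h|^\alpha$. The Pickands constant is
\[
H_\alpha=\lim_{T\to\infty}T^{-N}\,\E\exp\Big(\sup_{[0,T]^N}Z_\alpha\Big)
\in(0,\infty);
\]
see \cite{Piterbarg}. (The definition in \cite{ZX} subtracts $1$ from the
expectation, which does not affect the limit.) Put
\[
\theta=\frac{u}{1+\rho},\qquad
\Psi(u,\rho)=\frac{(1+\rho)^2}{2\pi u^2\sqrt{1-\rho^2}}\,e^{-u^2/(1+\rho)}
=\frac{e^{-\theta^2(1+\rho)}}{2\pi\theta^2\sqrt{1-\rho^2}} .
\]
A bounded set is Jordan measurable if its boundary is a null set. The following
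are Theorems 2.1 and 2.2 of \cite{ZX}.

\begin{theorem}\label{thm:1}
Assume i)--iv). Let $A_1,A_2$ be bounded and Jordan measurable, with
$\mes_N(A_1\cap A_2)>0$. Then, as $u\to\infty$,
\[
P(u)\sim(2\pi)^{\frac N2}\kappa^{-\frac N2}
c_1^{\frac N{\alpha_1}}c_2^{\frac N{\alpha_2}}H_{\alpha_1}H_{\alpha_2}
\mes_N(A_1\cap A_2)\,
\theta^{N(\frac2{\alpha_1}+\frac2{\alpha_2}-1)}\,\Psi(u,\rho).
\]
\end{theorem}

The second theorem concerns sets that only touch. Let
\begin{equation}\label{eq:sets}
A_1=A_{1,M}\times\prod_{j=M+1}^N[S_j,T_j],\qquad
A_2=A_{2,M}\times\prod_{j=M+1}^N[T_j,R_j],
\end{equation}
where $S_j<T_j<R_j$ and $A_{1,M},A_{2,M}\subset\R^M$ are bounded and Jordan
measurable.

\begin{theorem}\label{thm:2}
Assume i)--iv). Let $A_1,A_2$ be given by \eqref{eq:sets}, with $0\le M\le N-1$
and $\mes_M(A_{1,M}\cap A_{2,M})>0$. Then, as $u\to\infty$,
\begin{equation}\label{eq:main}
P(u)\sim(2\pi)^{\frac M2}\kappa^{\frac M2-N}
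c_1^{\frac N{\alpha_1}}c_2^{\frac N{\alpha_2}}H_{\alpha_1}H_{\alpha_2}
\mes_M(A_{1,M}\cap A_{2,M})\,
\theta^{M+N(\frac2{\alpha_1}+\frac2{\alpha_2}-2)}\,\Psi(u,\rho).
\end{equation}
\end{theorem}

\begin{remark}
Three comments on the statements are in order.
\begin{itemize}
\item Theorem \ref{thm:1} is formula \eqref{eq:main} with $M=N$, so we prove the
two theorems together.
\item In \cite{ZX} the endpoints are written as $S_j\le T_j\le R_j$, but the
inequalities have to be strict. For instance, if $N=1$ and $A_1=A_2=\{T_1\}$,
then $P(u)\sim\Psi(u,\rho)$. Remark \ref{rem:sets} shows that \eqref{eq:main}
fails whenever one of the intervals is a point.
\item The same remark shows that Jordan measurability may be replaced by
compactness.
\end{itemize}
\end{remark}

\section{Proofs of the main results}\label{sec:main}

Let $B=(-\frac12,\frac12)^N$. For $D\subset\R^N$ and a continuous function $w$ on
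$\R^N$, define
\[
V_D(w)=\{h\in D:w(h)>0\}+B=\Big\{k\in\R^N:\sup_{D\cap(k+B)}w>0\Big\},\qquad
G_D(w)=\frac{1_{\{0\in V_D(w)\}}}{\mes_N(V_D(w))},
\]
with $0/0=1/\infty=0$. We drop the subscript when $D=\R^N$. The condition
$k\in V_{D-h}(w)$ is open in $(k,h,w)$ for locally uniform convergence in $w$, so
all the integrands below are measurable. A nonempty $V_D(w)$ has volume at least
$1$. Hence
\begin{equation}\label{eq:bounded}
0\le G_D(w)\le1_{\{\sup_{D\cap B}w>0\}} .
\end{equation}
Since $V_{D-h}(w(h+\cdot))=V_D(w)-h$, for bounded $D$ we have
\begin{equation}\label{eq:identity}
1_{\{\sup_Dw>0\}}=\int_{\R^N}G_{D-h}\big(w(h+\cdot)\big)\,dh .
\end{equation}

Now let $q_i=(c_i\theta^2)^{-1/\alpha_i}$. Because $\alpha_i<2$, we have
$\theta q_i\to0$. Given base points $s_1,s_2\in\R^N$, set
\[
Y_i(h)=\theta\big(X_i(s_i+q_ih)-u\big),\qquad D_i=(A_i-s_i)/q_i,\qquad
\tau=\theta(s_2-s_1).
\]
Let $p$ be the density of $Y(0)=(Y_1(0),Y_2(0))^T$, and for $x\in\R^2$ let
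\[
f_u(s_1,s_2,x)=\frac{p(x)}{\Psi(u,\rho)}\,
\E\big[G_{D_1}(Y_1)\,G_{D_2}(Y_2)\,\big|\,Y(0)=x\big].
\]
Apply \eqref{eq:identity} to $w=\theta(X_i(q_i\,\cdot)-u)$ and $D=A_i/q_i$, for
$i=1,2$. Multiplying the two identities and taking expectations gives the exact
formula
\begin{equation}\label{eq:exact}
P(u)=(q_1q_2)^{-N}\,\Psi(u,\rho)\int_{\R^N\times\R^N\times\R^2}
f_u(s_1,s_2,x)\,ds_1\,ds_2\,dx .
\end{equation}
By \eqref{eq:bounded},
\begin{equation}\label{eq:support}
f_u(s_1,s_2,x)=0\quad\text{unless}\quad s_i\in A_i+q_iB\ \text{ for }i=1,2 .
\end{equation}
The three lemmas supply a dominating function for $f_u$, its pointwise limit, and
the integral of that limit.

\begin{lemma}\label{lem:dom}
For all large $u$ and all $s_1,s_2,x$,
\[
f_u(s_1,s_2,x)\le C\exp\big(-|x_1|-|x_2|-|\tau|^2/C\big).
\]
\end{lemma}

\begin{lemma}\label{lem:limit}
Let $u\to\infty$ along a sequence, and let $s_1,s_2$ vary with $u$ so that $\tau$
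stays fixed. Suppose that each $h\in\mathbb Q^N$ eventually belongs to
$D_1\cap D_2$. Then, for almost every $x\in\R^2$,
\[
f_u(s_1,s_2,x)\to e^{-\kappa|\tau|^2/2}\prod_{i=1}^2e^{-x_i}\,
\E\,G(x_i+Z_{\alpha_i}).
\]
\end{lemma}

\begin{lemma}\label{lem:const}
$\displaystyle\int_\R e^{-x}\,\E\,G(x+Z_\alpha)\,dx=H_\alpha$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
Let $0\le M\le N$, with $A_{i,N}=A_i$, and let $u\to\infty$ along any sequence.
In \eqref{eq:exact} substitute
\[
s_1=\big(a,\ T_{M+1}-\sigma_{M+1}/\theta,\ \dots,\ T_N-\sigma_N/\theta\big),
\qquad s_2=s_1+\tau/\theta,
\]
where $a\in\R^M$, $\sigma\in\R^{N-M}$ and $\tau\in\R^N$. The Jacobian is
$\theta^{M-2N}$, so
\begin{equation}\label{eq:scaled}
P(u)=c_1^{\frac N{\alpha_1}}c_2^{\frac N{\alpha_2}}\,
\theta^{M+N(\frac2{\alpha_1}+\frac2{\alpha_2}-2)}\,\Psi(u,\rho)
\int f_u\,da\,d\sigma\,d\tau\,dx .
\end{equation}
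For large $u$, \eqref{eq:support} confines $a$ to a fixed bounded set and each
$\sigma_j$ to $[-1,\tau_j+1]$. On this region the bound in Lemma \ref{lem:dom} is
integrable.

Since the boundaries of $A_{1,M}$ and $A_{2,M}$ are null sets, almost every
$(a,\sigma,\tau)$ falls under one of two cases.
\begin{itemize}
\item[(a)] The point $a$ is interior to both $A_{1,M}$ and $A_{2,M}$, and
$0<\sigma_j<\tau_j$ for all $j>M$. Then, for some $\varepsilon>0$ and all large
$u$, each $A_i$ contains the ball of radius $\varepsilon/\theta$ about $s_i$. As
$\theta q_i\to0$, Lemma \ref{lem:limit} applies.
\item[(b)] The point $a$ is outside the closure of $A_{1,M}$ or of $A_{2,M}$, or
for some $j>M$ we have $\sigma_j<0$ or $\sigma_j>\tau_j$. Then, for some $i$, some
$\varepsilon>0$ and all large $u$, the distance from $s_i$ to $A_i$ exceeds
$\varepsilon/\theta$. By \eqref{eq:support}, $f_u=0$ eventually.
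\end{itemize}
By dominated convergence and Lemma \ref{lem:const}, the integral in
\eqref{eq:scaled} tends to
\[
H_{\alpha_1}H_{\alpha_2}\mes_M(A_{1,M}\cap A_{2,M})
\int_{\R^N}e^{-\kappa|\tau|^2/2}\prod_{j>M}\tau_j^+\,d\tau .
\]
The last integral equals $(2\pi/\kappa)^{M/2}\kappa^{M-N}$, and \eqref{eq:main}
follows.
\end{proof}

\begin{remark}\label{rem:sets}
If $S_j=T_j$ or $T_j=R_j$ for some $j$, then \eqref{eq:support} forces
$|\sigma_j|\le\theta q_1$ or $|\tau_j-\sigma_j|\le\theta q_2$. The integral in
\eqref{eq:scaled} then tends to $0$, so \eqref{eq:main} is false.

Suppose next that $A_{1,M},A_{2,M}$ are compact but not necessarily Jordan
measurable. Case (b) is unchanged. In case (a) we now know only that
$a\in A_{1,M}\cap A_{2,M}$. For fixed $h$, the first $M$ coordinates of
$s_i+q_ih$ are $a+v$, where $v$ does not depend on $a$ and tends to $0$ uniformly
for bounded $\tau$. Translation is continuous in $L^1$, so the set of $(a,\tau)$
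with $a\in A_{i,M}$, $a+v\notin A_{i,M}$ and $|\tau|\le n$ has measure tending to
$0$, for each $n$. By the Borel--Cantelli lemma and a diagonal argument over
$h\in\mathbb Q^N$ and $n$, every sequence $u\to\infty$ has a subsequence along
which Lemma \ref{lem:limit} applies at almost every point of case (a). Hence
\eqref{eq:main} still holds.
\end{remark}

\section{Proof of Lemmas}\label{sec:lemmas}

We use the following textbook facts about continuous centered Gaussian fields.
\begin{itemize}
\item \emph{Borell--TIS inequality} \cite[Theorem 2.1.1]{AT}. If $U$ is a.s.\
bounded on $S$, then $\E\sup_SU<\infty$, and
$\P(\sup_SU>\E\sup_SU+\lambda)\le\exp(-\lambda^2/(2\sup_S\E U^2))$ for
$\lambda>0$.
\item \emph{Sudakov--Fernique inequality} \cite[Theorem 2.2.3]{AT}. If $U,U'$ are
a.s.\ bounded on $S$ and $\E(U(h)-U(h'))^2\le\E(U'(h)-U'(h'))^2$ for all
$h,h'\in S$, then $\E\sup_SU\le\E\sup_SU'$.
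\item \emph{Kolmogorov's criterion} \cite[Chapter 16]{Kallenberg}. A family of
such fields with $U(0)=0$ and $\E(U(h)-U(h'))^2\le C|h-h'|^\alpha$ on $[-n,n]^N$
is tight in $C([-n,n]^N)$.
\end{itemize}
We also use Skorokhod's theorem \cite[Theorem 4.30]{Kallenberg}: a weakly
convergent sequence in a Polish space can be realized so as to converge almost
surely.

Lemmas \ref{lem:dom} and \ref{lem:limit} rest on the same computation, which we
carry out first. Let $K$ be the closed $1$-neighborhood of $A_1\cup A_2$. By
i)--iv), continuity and compactness, for $s,t\in K$,
\begin{equation}\label{eq:cov}
|t-s|^{\alpha_i}/C\le1-r_{ii}(s,t)\le C|t-s|^{\alpha_i},\qquad
\rho-r(|t-s|)\ge|t-s|^2/C .
\end{equation}
Moreover, if $|v|=o(1/\theta)$, then uniformly in $s,t\in K$,
\begin{equation}\label{eq:cross}
\theta^2\big|r(|t-s+v|)-r(|t-s|)\big|\le o(1)\,\big(1+\theta^2|t-s|^2\big).
\end{equation}
Indeed, if $|t-s|\le\eta/2$, the bound $|r'(a)|\le Ca$ on $[0,\eta]$ shows that
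the left side is at most $C\theta|v|\,(\theta|t-s|+\theta|v|)$. If
$|t-s|>\eta/2$, the left side is $o(\theta^2)$ by uniform continuity of $r$ on
bounded intervals.

In view of \eqref{eq:support}, assume that $s_i\in A_i+q_iB$. Put
$K_i=(K-s_i)/q_i$. This set contains $D_i$, and it contains any given bounded set
once $u$ is large. Let $\xi=(X_1(s_1),X_2(s_2))^T$, let $\Sigma$ be its
covariance matrix, and set
\[
\bar r=r(|s_2-s_1|),\qquad \Delta=\theta^2(\rho-\bar r),\qquad
y=(\Delta\one+x)/\theta .
\]
The eigenvalues of $\Sigma$ lie in $[1-\rho,2]$, and $\Delta\ge|\tau|^2/C$ by
\eqref{eq:cov}. The condition $Y(0)=x$ means that $\xi=\theta\Sigma\one+y$.
Expanding $\xi^T\Sigma^{-1}\xi$ in the Gaussian density gives
\begin{equation}\label{eq:density}
\frac{p(x)}{\Psi(u,\rho)}=\sqrt{\frac{1-\rho^2}{1-\bar r^2}}\,
\exp\Big(-\Delta-x_1-x_2-\tfrac12y^T\Sigma^{-1}y\Big).
\end{equation}

Next we regress $W_i=Y_i-Y_i(0)$ on $\xi$. Let $b_i(h)=\E[W_i(h)\xi]\in\R^2$ and
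$U_i(h)=W_i(h)-b_i(h)^T\Sigma^{-1}\xi$. The pair $(U_1,U_2)$ is continuous,
centered and independent of $\xi$. So, given $Y(0)=x$, the pair $(Y_1,Y_2)$ has
the law of $(\widetilde Y_1,\widetilde Y_2)$, where
$\widetilde Y_i=x_i+m_i+U_i$ and
\begin{equation}\label{eq:mean}
m_i(h)=-\theta^2\big(1-r_{ii}(s_i,s_i+q_ih)\big)
+\theta^2\big(r(|s_{3-i}-s_i-q_ih|)-\bar r\big)+b_i(h)^T\Sigma^{-1}y .
\end{equation}
The first two terms on the right are the two coordinates of $\theta b_i(h)$. Note
that $U_i(0)=m_i(0)=0$. For $h,h'\in K_i$, \eqref{eq:cov} and the Cauchy--Schwarz
inequality give
\begin{equation}\label{eq:incr}
\E(U_i(h)-U_i(h'))^2\le\E(W_i(h)-W_i(h'))^2\le C|h-h'|^{\alpha_i},\qquad
|b_i(h)|\le C|h|^{\alpha_i/2}.
\end{equation}
Let $k\in\R^N$ and $S\subset K_i\cap(k+B)$. The Sudakov--Fernique inequality
yields $\E\sup_SU_i\le C\,\E\sup_{k+B}\chi_{\alpha_i}=C\,\E\sup_B\chi_{\alpha_i}$,
because $\chi_{\alpha_i}$ has stationary increments. Hence, by the Borell--TIS
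inequality,
\begin{equation}\label{eq:borell}
\P\Big(\sup_SU_i>C+\lambda\Big)\le
\exp\Big(-\frac{\lambda^2}{C(1+|k|^{\alpha_i})}\Big),\qquad\lambda>0 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:dom}]
Let $\mu_i=\sup_B(m_i+U_i)\ge0$. By \eqref{eq:bounded},
\[
G_{D_i}(\widetilde Y_i)\le1_{\{x_i+\mu_i>0\}}\le e^{2\mu_i-2x_i^-}.
\]
By \eqref{eq:mean}, \eqref{eq:cross} and \eqref{eq:incr}, we have
$\sup_Bm_i\le o(1)(1+|\tau|^2)+C|y|$, uniformly in $s_1,s_2,x$. By
\eqref{eq:borell} with $k=0$, we have $\E\exp(2\sup_BU_1+2\sup_BU_2)\le C$. The
square root in \eqref{eq:density} is at most $1$, and $x_i+2x_i^-=|x_i|$.
Therefore
\[
f_u(s_1,s_2,x)\le C\exp\Big(-|x_1|-|x_2|-\Delta+o(1)|\tau|^2
+C|y|-\tfrac14|y|^2\Big).
\]
The lemma follows, since $\Delta\ge|\tau|^2/C$ and $C|y|-\frac14|y|^2$ is bounded
above.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
Fix $x$; in this proof $C$ may depend on $x$ and $\tau$. We have $\bar r\to\rho$,
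$\Delta\to\kappa|\tau|^2/2$ and $y\to0$, so \eqref{eq:density} tends to
$e^{-\kappa|\tau|^2/2-x_1-x_2}$. It remains to find the limit of
$\E[G_{D_1}(\widetilde Y_1)G_{D_2}(\widetilde Y_2)]$.

By i) and \eqref{eq:cross}, $m_i(h)\to-|h|^{\alpha_i}$ and $b_i(h)\to0$, locally
uniformly. Thus the covariances of $(U_1,U_2)$ have the same limits as those of
$(W_1,W_2)$. By i),
$\E[W_i(h)W_i(h')]\to|h|^{\alpha_i}+|h'|^{\alpha_i}-|h-h'|^{\alpha_i}$. With
$d=s_2-s_1$, \eqref{eq:cross} gives
\[
\E[W_1(h)W_2(h')]=\theta^2\big(r(|d+q_2h'-q_1h|)-r(|d+q_2h'|)-r(|d-q_1h|)
+r(|d|)\big)\to0 .
\]
Tightness follows from \eqref{eq:incr}. By Skorokhod's theorem we may therefore
assume that, almost surely, $\widetilde Y_i\to x_i+Z_i$ locally uniformly, where
$Z_1,Z_2$ are independent and $Z_i$ has the law of $Z_{\alpha_i}$.

Fix $i$, and write $V^u=V_{D_i}(\widetilde Y_i)$, $V^\infty=V(x_i+Z_i)$ and
$\delta_u(k)=\P(k\in V^u\triangle V^\infty)$. By the hypothesis on $D_i$,
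\[
\sup_{D_i\cap(k+B)}\widetilde Y_i\to x_i+\sup_{k+B}Z_i\quad\text{a.s.}
\]
For each $k$, the limit is a.s.\ nonzero unless $x_i$ lies in a countable set. By
Fubini's theorem, if $x_i$ is outside a null set, then $\delta_u(k)\to0$ for
$k=0$ and for almost every $k$.

The second term in \eqref{eq:mean} is at most $\Delta\le C$. So \eqref{eq:cov}
and \eqref{eq:incr} give $x_i+m_i(h)\le C-|h|^{\alpha_i}/C$ on $D_i$. Then, by
\eqref{eq:borell},
\[
\P(k\in V^u)\le\P\Big(\sup_{D_i\cap(k+B)}U_i>|k|^{\alpha_i}/C-C\Big)
\le Ce^{-|k|^{\alpha_i}/C}.
\]
By Fatou's lemma the same bound holds for $\P(k\in V^\infty)$. Hence
$\int\delta_u(k)\,dk\to0$ by dominated convergence. When $V^u$ and $V^\infty$
both contain $0$, both have volume at least $1$, so their reciprocal volumes
differ by at most $\mes_N(V^u\triangle V^\infty)$. Consequently
\[
\E\big|G_{D_i}(\widetilde Y_i)-G(x_i+Z_i)\big|
\le\delta_u(0)+\int_{\R^N}\delta_u(k)\,dk\to0 .
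\]
All these variables lie in $[0,1]$ and $Z_1,Z_2$ are independent, so
$\E[G_{D_1}(\widetilde Y_1)G_{D_2}(\widetilde Y_2)]\to\prod_i\E\,G(x_i+Z_i)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:const}]
Write $Z=Z_\alpha$. We have $\E e^{Z(h)}=1$, and weighting by $e^{Z(h)}$ preserves
the covariance of $Z$ and changes its mean at $t$ to $|h|^\alpha-|t-h|^\alpha$.
Under the weighted measure, $Z(h+\cdot)-Z(h)$ thus has the original law of $Z$.
For bounded $D$, use \eqref{eq:identity}, replace $x$ by $x-Z(h)$, and apply this
observation:
\begin{align*}
\E e^{\sup_DZ}&=\int_\R e^{-x}\,\P\Big(x+\sup_DZ>0\Big)dx
=\iint e^{-x}\,\E\,G_{D-h}\big(x+Z(h+\cdot)\big)\,dx\,dh\\
&=\iint e^{-x}\,\E\Big[e^{Z(h)}G_{D-h}\big(x+Z(h+\cdot)-Z(h)\big)\Big]dx\,dh
=\iint e^{-x}\,\E\,G_{D-h}(x+Z)\,dx\,dh .
\end{align*}
Taking $D=[0,T]^N$ and $h=Tz$, we get
\[
T^{-N}\,\E\exp\Big(\sup_{[0,T]^N}Z\Big)
=\int_{\R^N}\int_\R e^{-x}\,\E\,G_{T([0,1]^N-z)}(x+Z)\,dx\,dz .
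\]
Let $T\to\infty$. For $z\in(0,1)^N$ the sets $T([0,1]^N-z)$ increase to $\R^N$,
so $G_{T([0,1]^N-z)}\to G$ pointwise. For $z\notin[0,1]^N$ they eventually miss
$B$, and the integrand vanishes. For $T\ge1$, \eqref{eq:bounded} bounds the
integrand by $1_{\{z\in[-1,2]^N\}}\,e^{-x}\,\P(x+\sup_BZ>0)$. The integral of this
bound is $3^N\E e^{\sup_BZ}$, which is finite by the Borell--TIS inequality.
Dominated convergence completes the proof.
\end{proof}

\end{document}
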